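# A short proof of the averaging theorem for ℤ-extensions, by a scalar Volterra equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phalempin proved a limit theorem for a differential equation perturbed by a ℤ-extension of a chaotic map, such as the collision map of the periodic Lorentz gas. The error has order $\epsilon^{3/4}$, and its limit is driven by a Brownian motion run at an independent Brownian local time. We give a short proof of the full theorem that avoids the method of moments. The Laplace transform of a time-dependent Birkhoff sum approximately solves a scalar Volterra equation, and this equation gives both tightness and the limit law. The proof also removes all differentiability assumptions on the perturbation.

## 1. Introduction

### Known results

Limit theorems for zero-mean additive functionals of null-recurrent processes go back to Dobrushin [Do]. For dynamical systems there are two main methods.

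- **Inducing.** This was used by Thomine [Th]. Lenci, Pène and Zhang [LPZ] recently combined it with point processes to treat a fixed compactly supported observable of a billiard with infinite cusps.
- **Moments.** Pène and Thomine [PT1, PT2] applied the method of moments to $\mathbb Z^d$-extensions. Pène [Pe] gave a version under weaker assumptions, for observables that depend only on the cell.

The theorem considered here is due to Phalempin [Ph1, Theorems 3.4 and 3.6]. Its observables depend on slow time and on the position inside the cell. It is extended to flows in [Ph2], and there is an earlier analogue for diffusions [PS].

To my knowledge, the proof in [Ph1] is the only existing one. It expands moments of every order, classifies the terms, matches the surviving terms with moments of local time integrals, and applies Carleman's criterion. The expansion is reworked for joint moments and for tightness. The differential equation then needs estimates of iterated integrals, and general initial laws need a theorem of Zweimüller.

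### What is new

1. One estimate of a Laplace transform (Proposition 4) replaces all the moment computations. It needs only a second-order expansion and Gronwall's lemma. It also gives uniform exponential moments for the increments.
2. The passage to the differential equation uses only that the orbit is rarely near the origin. As a result, the perturbation $F$ need only be Lipschitz in the slow variable, and the drift need only be $C^1$. In [Ph1] both are $C^2$, with further decay and regularity conditions on $D_1F$.

Two preparatory ideas come from [PT2, Ph1]: splitting the transfer operator into a rank-one part and a summable remainder, and approximating observables at depth $\log^2(1/\epsilon)$. Section 3 proves what we need of them, using the Fourier method of Nagaev and Guivarc'h [GH]. Characterising a Laplace transform by an integral equation is Kac's idea [Ka].

## 2. Setting and statement

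Let $(\bar M,\bar T,\bar\mu)$ be a probability preserving system on a metric space, and let $\phi:\bar M\to\mathbb Z$ be bounded. The ℤ-extension is
$$M=\bar M\times\mathbb Z,\qquad T(\bar\omega,a)=(\bar T\bar\omega,\,a+\phi(\bar\omega)),\qquad \mu=\bar\mu\otimes\text{counting measure}.$$
We call $a$ the *cell*. We write $f_a=f(\cdot,a)$, $\mu(f)=\int f\,d\mu$ and $\langle a\rangle=1+|a|$.

The following assumptions are the parts of Hypotheses 3.1 and 3.2 of [Ph1] that we use.

**(H1) Tower.** $(\Delta,\tau,\nu)$ is a probability preserving system with a countable measurable partition. Write $\xi\sim\xi'$ if the two points lie in the same atom. There are an integrable weight $W\ge1$ that is constant on atoms, an integer separation time $\sigma$, and $\beta\in(0,1)$ such that:

- $\sigma(\xi,\xi')\ge1$ if $\xi\sim\xi'$, and $\sigma(\tau\xi,\tau\xi')=\sigma(\xi,\xi')-1$ if $\sigma(\xi,\xi')\ge1$;
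- the transfer operator is $P\psi(\xi)=\sum_{\tau\zeta=\xi}e^{-J(\zeta)}\psi(\zeta)$, where $|J(\xi)-J(\xi')|\le C\beta^{\sigma(\xi,\xi')}$ for $\xi\sim\xi'$;
- if $\xi\sim\xi'$, there is a bijection $\zeta\mapsto\zeta'$ from $\tau^{-1}\xi$ to $\tau^{-1}\xi'$ with $\zeta\sim\zeta'$.

A bounded measurable function $g$ on $\Delta$ has *depth $K$* if $g(\xi)=g(\xi')$ whenever $\sigma(\xi,\xi')>K$. For integers $K\ge0$ put
$$\|\psi\|_K=\sup\frac{|\psi|}{W}+\sup_{\xi\sim\xi',\ \sigma(\xi,\xi')>K}\frac{|\psi(\xi)-\psi(\xi')|}{W(\xi)\,\beta^{\sigma(\xi,\xi')}}.$$
These norms decrease with $K$ and are all finite on the same space $\mathcal B$. The norm used in [Ph1] is $\|\cdot\|_0$, with $W$ exponential in the tower level.

**(H2) Spectrum.** The function $\hat\phi:\Delta\to\mathbb Z$ has depth $1$. Put $P_r=P(e^{ir\hat\phi}\,\cdot)$. For every small $r_0>0$ there are $C$ and $\alpha<1$ such that, on $(\mathcal B,\|\cdot\|_0)$,
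$$\|P_r^n-\lambda_r^n\Pi_r\|\le C\alpha^n\quad(|r|\le r_0),\qquad \|P_r^n\|\le C\alpha^n\quad(r_0<|r|\le\pi).$$
Here $r\mapsto\Pi_r$ is $C^2$ and $\Pi_0\psi=\nu(\psi)1$. The map $r\mapsto\lambda_r$ is $C^4$, and $\lambda_r=1-\Sigma r^2/2+O(r^3)$ with $\Sigma>0$.

**(H3) Coding.** $\bar M$ and $\Delta$ are factors of one probability preserving system $M_1$, on which $\phi=\hat\phi$. There are $C$ and $\beta_0<1$ such that, for every bounded Lipschitz $g:\bar M\to\mathbb R$ and every $m\ge1$, some $g^{(m)}$ of depth $2m$ satisfies
$$\|g^{(m)}\|_\infty\le\|g\|_\infty,\qquad |g\circ\bar T^m-g^{(m)}|\le C\beta_0^m\operatorname{Lip}(g)\quad\text{a.e. on }M_1.$$

We identify functions with their lifts to $M_1\times\mathbb Z$. We write $T$ and $\mu$ for the map and measure of all three ℤ-extensions.

Fix $p>1$, which is $1+\epsilon_0$ in [Ph1], and put
$$|f|_*=\sum_{a\in\mathbb Z}\Big(\operatorname{Lip}(f_a)+\langle a\rangle^{2p}\|f_a\|_\infty\Big).$$
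Decreasing $p$ only weakens the assumptions below, so we take $p\le2$.

Let $L$ be the local time (occupation density) at $0$ of a Brownian motion $B'$ of variance $\Sigma$. Let $B$ be an independent standard Brownian motion in $\mathbb R^d$. Fix $t_*>0$. The symbol $\Rightarrow$ means convergence in law in $C([0,t_*],\mathbb R^d)$ as $\epsilon\to0$, under **every** probability $\mathbb P\ll\mu$.

**Theorem.** *Assume (H1)–(H3). Let $F:\mathbb R^d\times M\to\mathbb R^d$ satisfy*
$$\sup_x|F(x,\cdot)|_*<\infty,\qquad \mu(F(x,\cdot))=0,\qquad |F(x,\omega)-F(x',\omega)|\le C|x-x'|.$$
*Then the Green–Kubo formula*
$$\theta\cdot A(x)\theta=\mu(f^2)+2\sum_{n\ge1}\mu(f\cdot f\circ T^n),\qquad f=\theta\cdot F(x,\cdot),\quad\theta\in\mathbb R^d,$$
*defines a continuous family of nonnegative symmetric matrices, and the following hold.*

**(A)** *For every continuous path $w$ in $\mathbb R^d$,*
$$v^\epsilon_t:=\epsilon^{1/4}\int_0^{t/\epsilon}F(w_{\epsilon s},T^{\lfloor s\rfloor}\omega)\,ds\ \Rightarrow\ v_t:=\int_0^t\sqrt{A(w_s)}\,dB_{L_s}.$$

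**(B)** *Let $\bar F:\mathbb R^d\to\mathbb R^d$ be $C^1$ with bounded derivative, and let*
$$\dot x^\epsilon_t=\bar F(x^\epsilon_t)+F(x^\epsilon_t,T^{\lfloor t/\epsilon\rfloor}\omega),\qquad \dot w_t=\bar F(w_t),\qquad x^\epsilon_0=w_0=x.$$
*Then $\epsilon^{-3/4}(x^\epsilon-w)\Rightarrow y$, where*
$$y_t=v_t+\int_0^tD\bar F(w_s)\,y_s\,ds.\tag{1}$$

Parts (A) and (B) contain Theorems 3.4 and 3.6 of [Ph1]. Equation (1) is the description of the limit in [Ph1, Theorem 1.1]. Variation of constants gives the closed formula of Theorem 3.6 there, whose exponential must be read as a fundamental matrix when $d>1$. We read the weight printed there as $|1+a|$ as $1+|a|$. The condition $\Sigma>0$ is implicit there, since $L$ is otherwise undefined.

The finite horizon ℤ-periodic Lorentz gas is known to satisfy the hypotheses, by Young's tower construction ([Yo], [Ph3, Section 4]). So Theorems 1.1 and 1.2 of [Ph1] are special cases, exactly as in that paper.

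Besides martingale convergence and the strong Markov property, we use three classical facts.

- *Kolmogorov's criterion* [RY]. A family of continuous processes with $X_0=0$ and $\mathbb E|X_t-X_s|^8\le C|t-s|^2$ is tight.
- *Curtiss's theorem* [Cu]. If $\mathbb Ee^{zX_n}\to\mathbb Ee^{zX}<\infty$ for all real $z$, then $X_n\to X$ in law.
- *Lévy's identity* [RY]. $L_t$ has the law of $|B'_t|/\Sigma$. Hence it has all exponential moments, and $\mathbb EL_t=\int_0^t(2\pi\Sigma s)^{-1/2}ds$.

## 3. Two preliminary estimates

Put
$$S_n=\sum_{k<n}\hat\phi\circ\tau^k,\qquad Q_{n,a}\psi=P^n(1_{\{S_n=a\}}\psi),\qquad c_n=\int_{n-1}^n\frac{ds}{\sqrt{2\pi\Sigma s}}.$$
The function $S_n$ has depth $n$. The reason for introducing the norms $\|\cdot\|_K$ is the immediate inequality
$$\|g\psi\|_K\le\|g\|_\infty\|\psi\|_K\qquad\text{if $g$ has depth }K.\tag{2}$$

**Lemma 1 (local limit theorem).** *For all $K,n\ge1$ and $a\in\mathbb Z$,*
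$$\|Q_{n,a}\psi-c_n\nu(\psi)\|_K\le CK^2n^{-1/2}\min\big(1,\langle a\rangle^2/n\big)\,\|\psi\|_K.$$
*In particular, $\nu(S_n=a)\le Cn^{-1/2}$.*

*Proof.* Since $W\in\mathcal B$, (H2) gives $P^nW\le CW$. For $\xi\sim\xi'$, iterate (H1) to pair their $n$-th preimages $\zeta\sim\zeta'$. Then $\sigma(\zeta,\zeta')=\sigma(\xi,\xi')+n$. Summing a geometric series shows that $J_n=\sum_{k<n}J\circ\tau^k$ satisfies $|J_n(\zeta)-J_n(\zeta')|\le C\beta^{\sigma(\xi,\xi')}$. Hence, if $\sigma(\xi,\xi')>l$,
$$|e^{-J_n(\zeta)}\psi(\zeta)-e^{-J_n(\zeta')}\psi(\zeta')|\le C\beta^{\sigma(\xi,\xi')}e^{-J_n(\zeta)}W(\zeta)\|\psi\|_{l+n}.$$
Summing over $\zeta$ and using $P^nW\le CW$ gives $\|P^n\psi\|_l\le C\|\psi\|_{l+n}$. Together with (2), this yields
$$\|P^n(g\psi)\|_{\max(K-n,0)}\le C\|g\|_\infty\|\psi\|_K\qquad\text{if $g$ has depth }n.\tag{3}$$
This proves the lemma for $n\le2K$, where $K^2n^{-3/2}$ is bounded below.

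Now let $n>2K$ and $N=n-K$. We measure operators from $\|\cdot\|_K$ to $\|\cdot\|_0$. By (3), the $j$-th derivative in $r$ of $P_r^K=P^K(e^{irS_K}\cdot)$ is $O(K^j)$. So $H(r)=e^{-ira}\Pi_rP_r^K$ satisfies
$$H(0)=\Pi_0,\qquad H^{(j)}=O(K^j\langle a\rangle^j)\quad(j=0,1,2).$$
Write $\lambda_r=e^{-\Sigma r^2/2+\chi(r)}$, where $\chi(r)=\chi_3r^3+O(r^4)$. Choose $r_0$ so that $|\chi(r)|\le\Sigma r^2/4$ for $|r|\le r_0$. Fourier inversion and (H2) give
$$Q_{n,a}=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-ira}P_r^NP_r^K\,dr=\frac1{2\pi}\int_{-r_0}^{r_0}e^{-N\Sigma r^2/2}\,e^{N\chi(r)}H(r)\,dr+O(\alpha^N).$$
This is $O(n^{-1/2})$, which gives the first bound in the minimum. For the second, Taylor's formula gives
$$e^{N\chi(r)}H(r)=\Pi_0+rH'(0)+N\chi_3r^3\Pi_0+O\Big(K^2\langle a\rangle^2(r^2+Nr^4+N^2r^6)e^{N\Sigma r^2/4}\Big).$$
The first term contributes $(c_n+O(Kn^{-3/2}))\Pi_0$. The two odd terms contribute $0$. The remainder contributes $O(K^2\langle a\rangle^2n^{-3/2})$. ∎

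We restate this on $\Delta\times\mathbb Z$, where a function has depth $K$ if it does on each cell. For a given $K$, put
$$\|h\|=\sum_a\langle a\rangle^p\|h_a\|_K,\qquad [g]=\sum_a\langle a\rangle^{2p}\|g_a\|_\infty.$$
Then $\mu(|h|)\le\nu(W)\|h\|$ and $[gg']\le[g][g']$. Also $\|g\|\le[g]$ if $g$ has depth $K$.

The transfer operator $\mathcal L$ of $T$ is given by $(\mathcal L^nh)_a=\sum_bQ_{n,a-b}h_b$. Define $R_n$ by
$$\mathcal L^nh=c_n\,\mu(h)\,1+R_nh.\tag{4}$$
Since $\min(1,\langle a-b\rangle^2/n)\le\langle a\rangle^p\langle b\rangle^pn^{-p/2}$, Lemma 1 and (2) give
$$\|gR_nh\|\le CK^2n^{-(1+p)/2}\,[g]\,\|h\|\qquad\text{if $g$ has depth }K.\tag{5}$$
This bound is summable in $n$ because $p>1$.

Let $\mathcal O_\Lambda$ be the set of real functions $f$ on $M$ with $\mu(f)=0$ and $|f|_*\le\Lambda$. From now on, constants may depend on $\Lambda$.

**Lemma 2 (approximation).** *For $f\in\mathcal O_\Lambda$ and $m\ge1$ there is $\hat f$ of depth $2m$ with*
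$$\mu(\hat f)=0,\qquad[\hat f]\le Cm^5,\qquad\|f\circ T^m-\hat f\|_{L^q(\mu)}\le C\beta_0^m\quad(1\le q\le\infty).$$

*Proof.* Put $\hat f(\xi,a)=(f_b)^{(m)}(\xi)$ with $b=a+S_m(\xi)$. This function has depth $2m$. Since $|b-a|\le Cm$, we have $[\hat f]\le Cm^{1+2p}\le Cm^5$. By (H3), $\sum_a|(f\circ T^m-\hat f)_a|\le C\beta_0^m$ a.e., which gives the $L^q$ bounds. In particular $\mu(\hat f)=O(\beta_0^m)$. Subtracting $\mu(\hat f)1_{\{a=0\}}$ makes the integral zero and preserves the other properties. ∎

We choose $\hat f=0$ when $f=0$. For $f,g\in\mathcal O_\Lambda$, invariance of $\mu$, Cauchy–Schwarz and (4) give
$$\mu(fg)=\mu(\hat f\hat g)+O(\beta_0^m),\qquad\mu(f\cdot g\circ T^n)=\mu(\hat g\,R_n\hat f)+O(\beta_0^m)\quad(n\ge1).\tag{6}$$
By (5), the last expression is $O(m^{12}n^{-(1+p)/2}+\beta_0^m)$. Taking $m=\lceil\log^2(n+1)\rceil$ shows that
$$\sum_{n\ge0}\ \sup_{f,g\in\mathcal O_\Lambda}|\mu(f\cdot g\circ T^n)|<\infty.\tag{7}$$

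Thus $A(x)$ is well defined. It is nonnegative because $\theta\cdot A(x)\theta=\lim_n n^{-1}\|\sum_{k<n}f\circ T^k\|_{L^2}^2$. The map $x\mapsto F(x,\cdot)$ is bounded in $L^1$ and Lipschitz in $L^\infty$, hence continuous in $L^2$. By (7), $A$ is therefore continuous.

## 4. The Laplace transform

For a sequence $(d_k)_{k\ge0}$, write $d_k^*=\sup_{j\ge k}|d_j|$.

**Lemma 3 (Gronwall).** *Let $I\subset\mathbb N$ have at most $\Lambda/\epsilon$ elements. Suppose a bounded sequence satisfies*
$$|d_k|\le\eta+C_0\sqrt\epsilon\sum_{j\in I,\ j>k}c_{j-k}\,d_j^*\qquad(k\ge0).$$
*Then $d_0^*\le C\eta$, where $C$ depends only on $C_0$, $\Lambda$ and $\Sigma$.*

*Proof.* For $\gamma>0$ put $e_k=\exp(\gamma\epsilon\,\#\{j\in I:j>k\})$. This sequence is nonincreasing and lies in $[1,e^{\gamma\Lambda}]$. Let $D=\sup_k|d_k|/e_k$. If $j$ is the $i$-th element of $I$ after $k$, then $c_{j-k}\le Ci^{-1/2}$ and $d_j^*\le De_j=De_ke^{-\gamma\epsilon i}$. Hence
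$$D\le\eta+CD\sqrt\epsilon\sum_{i\ge1}i^{-1/2}e^{-\gamma\epsilon i}\le\eta+CD\sqrt{\pi/\gamma}.$$
For large $\gamma$ this gives $D\le2\eta$. ∎

Call a probability $\mathbb P=\rho\mu$ *local* if $\rho$ is bounded and vanishes outside some set $\{|a|\le a_0\}$.

**Proposition 4.** *Let $\mathbb P$ be local and $0<\epsilon\le1$. Let $f_0,f_1,\ldots\in\mathcal O_\Lambda$, with at most $\Lambda/\epsilon$ of them nonzero, and put*
$$X=\epsilon^{1/4}\sum_{k\ge0}f_k\circ T^k.$$

**(a)** *We have $\mathbb Ee^X\le C$, with $C$ independent of $\epsilon$ and of $(f_k)$.*

**(b)** *Suppose $f_k=\int_k^{k+1}g_{\epsilon s}\,ds$. Here $g_t\in\mathcal O_\Lambda$ is a fixed measurable family that vanishes for large $t$ and is $L^2$-continuous except at finitely many $t$. Then, as $\epsilon\to0$,*
$$\mathbb Ee^X\to\mathbb E\exp\int_0^\infty q(t)\,dL_t,\qquad\text{where}\quad q(t)=\tfrac12\mu(g_t^2)+\sum_{n\ge1}\mu(g_t\cdot g_t\circ T^n).$$

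*Proof.* Since $|X|\le\Lambda^2/\epsilon$, we may assume that $\epsilon$ is small. Put
$$\delta=\epsilon^{1/4},\qquad m=\lceil\log^2\epsilon\rceil,\qquad K=2m,\qquad\kappa=\delta m^7.$$
Then $\kappa^3=o(\delta^2)$ and $\beta_0^m=o(\epsilon)$. All estimates in Steps 1–3 are uniform in $k$ and in the sequence $(f_k)$.

**Step 1. An exact identity.** Let $I=\{j\ge1:f_{j+m}\ne0\}$. Let $\hat f_j$ be the approximation of $f_{j+m}$ from Lemma 2. Define
$$V_j=e^{\delta\hat f_j}-1,\qquad G_k=\exp\Big(\delta\sum_{j>k}\hat f_j\circ T^{j-k}\Big),\qquad Z_k(h)=\mu(hG_k).$$
Dropping the first $m+1$ terms of $X$ and approximating the others costs $O(\delta m+\delta\beta_0^m/\epsilon)$. Thus
$$e^X=(1+o(1))\,G_0\qquad\text{uniformly a.e.}\tag{8}$$
Since $[\,\cdot\,]$ is submultiplicative, the exponential series gives
$$\Big[V_j-\sum_{1\le i<l}\frac{(\delta\hat f_j)^i}{i!}\Big]\le C(\delta m^5)^l\qquad(l=1,2,3).\tag{9}$$
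The case $l=1$ and (5) give
$$\sum_{j>k}\|V_jR_{j-k}h\|\le C\kappa\|h\|.\tag{10}$$

Iterating $G_k=(G_{k+1}+V_{k+1}G_{k+1})\circ T$ gives the finite sum $G_k=1+\sum_{j>k}(V_jG_j)\circ T^{j-k}$. Multiply by $h$, integrate, and use (4):
$$Z_k(h)=u_k\,\mu(h)+\sum_{j>k}Z_j(V_jR_{j-k}h),\qquad\text{where}\quad u_k:=1+\sum_{j>k}c_{j-k}Z_j(V_j).\tag{11}$$

**Step 2. A closed equation for the numbers $u_k$.** Let $z_k$ be the norm of the functional $Z_k$ with respect to $\|\cdot\|$. For fixed $\epsilon$ the sequence $(z_k)$ is bounded, since $(G_k)$ is. By (10) and (11), $z_k^*\le Cu_k^*+C\kappa z_k^*$. For small $\epsilon$ it follows that $z_k^*\le Cu_k^*$, and hence
$$|Z_k(h)-u_k\mu(h)|\le C\kappa\,u_k^*\,\|h\|.\tag{12}$$

For $k\ge1$, take $h=V_k$ in (11) and apply (12) to each term of the sum. By (10),
$$Z_k(V_k)=u_k\,\mu(V_k)+\sum_{n\ge1}u_{k+n}\,\mu(V_{k+n}R_nV_k)+O(\kappa^3u_k^*).$$
Now expand each $V_j$ by (9), bounding the errors in the sum by (5). The term of order $\delta$ vanishes because $\mu(\hat f_k)=0$. We obtain
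$$Z_k(V_k)=\delta^2\Big(\tfrac12u_k\,\mu(\hat f_k^2)+\sum_{n\ge1}u_{k+n}\,\mu(\hat f_{k+n}R_n\hat f_k)\Big)+O(\kappa^3u_k^*).$$
By (6), the coefficients inside the parentheses are within $O(\beta_0^m)$ of
$$\Gamma_{k,0}=\tfrac12\mu(f_{k+m}^2),\qquad\Gamma_{k,n}=\mu(f_{k+m}\cdot f_{k+m+n}\circ T^n)\quad(n\ge1).$$
Both versions vanish unless $k\in I$ and $k+n\in I$. So the errors in the coefficients sum to $O(\beta_0^m/\epsilon)=o(1)$. Substituting into the definition of $u_k$ gives
$$\boxed{\,u_k=1+\sqrt\epsilon\sum_{j\in I,\ j>k}c_{j-k}\Big(\sum_{n\ge0}\Gamma_{j,n}\,u_{j+n}+o(1)\,u_j^*\Big).}\tag{13}$$

**Step 3. Proof of (a).** By (7), $\sum_n|\Gamma_{j,n}|\le C$. Lemma 3 applied to (13) therefore gives $u_0^*\le C$. By (8) and (12),
$$\mathbb Ee^X\le C\,Z_0(1_{\{|a|\le a_0\}})\le C.$$

**Step 4. We have $\mathbb Ee^X=u_0+o(1)$.** Let $\mathcal F_K$ be the σ-field of sets whose indicators have depth $K$. These σ-fields increase with $K$; let $\mathcal F_\infty$ be the one they generate. On each cell, let $\rho^K$ and $\rho^\infty$ be the conditional expectations of $\rho$, taken on $M_1$, given $\mathcal F_K$ and $\mathcal F_\infty$.

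The function $\rho^K$ has depth $K$, with $\|\rho^K\|\le[\rho^K]\le C$ and $\mu(\rho^K)=1$. By martingale convergence, $\rho^K\to\rho^\infty$ in $L^2$ as $\epsilon\to0$.

The function $G_0$ has finite depth, so it is $\mathcal F_\infty$-measurable on each cell. It is bounded in $L^2(\{|a|\le a_0\})$, by (8) and by (a) applied to $(2f_k)$ and the uniform density on these cells. Using (12), we get
$$\mu(\rho G_0)=\mu(\rho^\infty G_0)=Z_0(\rho^K)+o(1)=u_0+o(1).$$
The claim follows from (8).

**Step 5. Proof of (b).** By (7), $q$ is bounded, and it has compact support. Put
$$U(t)=\mathbb E\exp\int_0^\infty q(t+s)\,dL_s,$$
which is bounded by Lévy's identity. It remains to show that $u_0\to U(0)$.

First, $U$ satisfies Kac's equation
$$U(t)=1+\int_t^\infty\frac{q(s)U(s)}{\sqrt{2\pi\Sigma(s-t)}}\,ds.\tag{14}$$
Indeed, $Y_s=\exp\int_s^\infty q(t+r)\,dL_r$ satisfies $Y_0=1+\int_0^\infty q(t+s)Y_s\,dL_s$. Parametrise this integral by the inverse local times, which are stopping times at which $B'=0$. The strong Markov property then lets us replace $Y_s$ by $U(t+s)$ under the expectation. The formula for $\mathbb EL_s$ gives (14).

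The integral in (14) is a convolution of a bounded, compactly supported function with a locally integrable one. So $U$ is continuous.

Define a step function by
$$\Phi_\epsilon(s)=\sum_{n\ge0}\Gamma_{j,n}\,U(\epsilon(j+n))\qquad\text{for }\epsilon(j-1)<s\le\epsilon j.$$
These functions are uniformly bounded and vanish outside a fixed bounded interval. Let $s>0$ be a continuity point of $g$ and let $j=\lceil s/\epsilon\rceil$. Since $\epsilon m\to0$, we have $f_{j+m+n}\to g_s$ in $L^2$ for each fixed $n$. By (7), $\Phi_\epsilon(s)\to q(s)U(s)$. Hence $\Phi_\epsilon\to qU$ in $L^3(0,\infty)$.

The kernel $s^{-1/2}$ is locally in $L^{3/2}$. By Hölder's inequality, replacing $qU$ by $\Phi_\epsilon$ in (14) costs $o(1)$, uniformly in $t$. At $t=\epsilon k$, the definition of $c_n$ turns the resulting integral into a sum:
$$U(\epsilon k)=1+\sqrt\epsilon\sum_{j\in I,\ j>k}c_{j-k}\sum_{n\ge0}\Gamma_{j,n}\,U(\epsilon(j+n))+o(1).$$

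Subtract this from (13). The total error in (13) is $o(1)$, because $u_0^*\le C$ and $\sqrt\epsilon\sum_{j\in I,\,j>k}c_{j-k}\le C$. So Lemma 3 applies to $d_k=u_k-U(\epsilon k)$ with $\eta=o(1)$. It gives $u_0\to U(0)$. ∎

## 5. Proof of the theorem

Every probability $\mathbb P\ll\mu$ is a limit in total variation of local ones. We may therefore assume that $\mathbb P$ is local.

### Part (A): tightness

Let $0\le s<t\le t_*$. We claim that, for each coordinate $i$,
$$\mathbb E\exp\Big(\pm\frac{(v^\epsilon_t-v^\epsilon_s)_i}{(t-s)^{1/4}}\Big)\le C.\tag{15}$$
If $t-s<\epsilon$, this follows from $|v_t^\epsilon-v_s^\epsilon|\le C\epsilon^{-3/4}(t-s)\le C(t-s)^{1/4}$. Otherwise, apply Proposition 4(a) with $\epsilon'=\epsilon/(t-s)$ in place of $\epsilon$ and with
$$f_k=\pm\int_k^{k+1}1_{[s,t]}(\epsilon r)\,F_i(w_{\epsilon r},\cdot)\,dr.$$
These functions lie in a fixed $\mathcal O_\Lambda$, and at most $3/\epsilon'$ of them are nonzero. This proves (15).

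It follows that $\mathbb E|v_t^\epsilon-v_s^\epsilon|^8\le C(t-s)^2$. By Kolmogorov's criterion, $(v^\epsilon)$ is tight.

### Part (A): the limit

Let $\theta$ be an $\mathbb R^d$-valued step function supported in $[0,t_*]$. Apply Proposition 4(b) to $g_t=\theta(t)\cdot F(w_t,\cdot)$. Then $X=\int\theta\cdot dv^\epsilon$ and $q(t)=\frac12\theta(t)\cdot A(w_t)\theta(t)$, so
$$\mathbb E\exp\int\theta\cdot dv^\epsilon\ \longrightarrow\ \mathbb E\exp\Big(\frac12\int\theta(t)\cdot A(w_t)\theta(t)\,dL_t\Big)=\mathbb E\exp\int\theta\cdot dv.$$
The equality holds because, given $L$, the variable $\int\theta\cdot dv$ is centred Gaussian with variance $\int\theta(t)\cdot A(w_t)\theta(t)\,dL_t$.

Curtiss's theorem and the Cramér–Wold device give convergence of the finite-dimensional distributions. Together with tightness, this proves (A).

### Part (B)

Write $\omega_s=T^{\lfloor s/\epsilon\rfloor}\omega$ and $z=\epsilon^{-3/4}(x^\epsilon-w)$. Subtracting the two differential equations gives
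$$z_t=v^\epsilon_t+\epsilon^{-3/4}\int_0^t\big(\bar F(x_s^\epsilon)-\bar F(w_s)\big)ds+\epsilon^{-3/4}\int_0^t\big(F(x_s^\epsilon,\omega_s)-F(w_s,\omega_s)\big)ds.\tag{16}$$
Both $F$ and $\bar F$ are Lipschitz, so Gronwall's inequality gives $\|z\|_\infty\le C\|v^\epsilon\|_\infty$. By (A), $\|z\|_\infty$ is bounded in probability.

In particular, $\|x^\epsilon-w\|_\infty\to0$ in probability. Since $D\bar F$ is uniformly continuous near the path $w$, the middle term of (16) differs from $\int_0^tD\bar F(w_s)z_s\,ds$ by a process that tends to $0$ uniformly, in probability.

For the last term of (16), let $\ell_\epsilon$ be the length of the set of $s\le t_*$ for which $\omega_s$ lies in a cell with $|a|\le\epsilon^{-2/5}$. Since $\mathbb P$ is local and $\nu(S_n=a)\le Cn^{-1/2}$,
$$\mathbb E\,\ell_\epsilon\le C\epsilon^{-2/5}\int_0^{t_*}(s/\epsilon)^{-1/2}ds\le C\epsilon^{1/10}.$$
On this set of times we use the Lipschitz bound on $F$. At all other times we use $|F|\le C\langle a\rangle^{-2}\le C\epsilon^{4/5}$. The last term of (16) is therefore bounded, uniformly in $t$, by
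$$C\|z\|_\infty\,\ell_\epsilon+C\epsilon^{1/20},$$
which tends to $0$ in probability.

We have shown that
$$z_t=v_t^\epsilon+r_t^\epsilon+\int_0^tD\bar F(w_s)z_s\,ds,\qquad\text{with }\|r^\epsilon\|_\infty\to0\text{ in probability}.$$
Let $\Psi:v\mapsto y$ be the solution map of the linear equation (1). It is continuous on $C([0,t_*],\mathbb R^d)$ by Gronwall's inequality. By (A), $z=\Psi(v^\epsilon+r^\epsilon)$ converges in law to $\Psi(v)=y$. This proves (B). ∎
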